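\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\DD{\mathbb D}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\ch{\operatorname{ch}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Coh{\operatorname{Coh}}
\newcommand\bn{\operatorname{BN}}
\newcommand\BG{\mathbf{BG_3}(\epsilon)}
\newcommand\pr[2]{\langle #1,\,#2\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
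\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp BN and BG inequalities on CY3]{Sharp Brill--Noether and Bogomolov--Gieseker inequalities on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feyzbakhsh, Koseki, Liu and Rekuski showed that a Brill--Noether inequality for a curve section of a polarised Calabi--Yau threefold $X$ implies a strengthened Bogomolov--Gieseker inequality for stable sheaves of slope in some interval $(0,\epsilon]$, and hence a version of the Bayer--Macr\`i--Toda conjecture. We decide both inequalities for every $X$ and every sufficiently large multiple $L$ of a polarisation. The first holds exactly when $X$ is simply connected, and the Brill--Noether number is then $\chi(\cO_X(L))-2$. The second holds exactly when $\epsilon<1/(|\pi_1(X)|\,\chi(\cO_X(L))-1)$.
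\end{abstract}

\maketitle

\section{Introduction}

Bayer, Macr\`i and Toda \cite{BMT} proposed to construct Bridgeland stability conditions \cite{Bri} on a threefold from a bound on $\ch_3$ of tilt-semistable objects. The bound was corrected by a $1$-cycle $\Gamma$ in \cite{BMSZ}, and the corrected statement is known as $\Gamma$-BMT. On Calabi--Yau threefolds, Feyzbakhsh, Koseki, Liu and Rekuski \cite{FKLR} deduced it from either of two stronger statements, which involve only the classical stability of sheaves. This paper is about the validity of those two statements.

Fix a polarised Calabi--Yau threefold $(X,H)$. Thus $X$ is a smooth complex projective threefold with $\omega_X\cong\cO_X$ and $H^1(\cO_X)=0$, and $H$ is ample. Let $N\in\Z_{>0}\cup\{\infty\}$ be the order of $\pi_1(X)$. For an ample divisor $L$ and $\epsilon>0$, the first statement is:

\begin{itemize}[leftmargin=2.2cm]
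\item[$\BG$] \emph{Every $L$-stable sheaf $E$ with $0<\ch_1(E).L^2\le\epsilon\ch_0(E)L^3$ satisfies}
\[\ch_2(E).L<-\tfrac12\ch_1(E).L^2.\]
\end{itemize}

The second concerns the \emph{Brill--Noether number} of an integral projective curve $C$ of arithmetic genus $g$,
\[
\bn_C\coloneqq\lim_{t\to0^+}\sup\left\{\frac{h^0(F)}{\rk F}\colon F\text{ stable on }C,\ \left|\frac{\deg F}{\rk F}-(g-1)\right|<t\right\}.
\]
The main theorem of \cite{FKLR} (Theorems 1.3 and 3.1 there) says that, for a smooth surface $S\in|L|$ and a smooth curve $C\in|L|_S|$,
\begin{equation}\label{eq:chain}
\bn_C<\chi(\cO_X(L))\quad\Longrightarrow\quad\BG\text{ for some }\epsilon>0\quad\Longrightarrow\quad\Gamma\text{-BMT}.
\end{equation}
The hypothesis is checked there for weighted complete intersections, and for certain anticanonical divisors in Fano fourfolds and cyclic covers of Fano threefolds.

Our first theorem decides this hypothesis on every Calabi--Yau threefold, for large multiples of the polarisation. By a \emph{curve section} of $(X,L)$ we mean a one-dimensional intersection of two members of $|L|$. Since $H^1(\cO_X)=0$, the curves in \eqref{eq:chain} are of this form.

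\begin{Thm}\label{thm:bn}
There is $m_0=m_0(X,H)$ such that, for $L=mH$ with $m\ge m_0$, every integral curve section $C$ of $(X,L)$ satisfies
\[
\begin{aligned}
\bn_C&=\chi(\cO_X(L))-2&&\text{if }N=1,\\
\bn_C&=\chi(\cO_X(L))&&\text{if }1<N<\infty,\\
\bn_C&>\chi(\cO_X(L))&&\text{if }N=\infty.
\end{aligned}
\]
The lower bounds hold for every ample $L$. Hence the hypothesis of \eqref{eq:chain} holds for some polarisation if and only if $X$ is simply connected.
\end{Thm}

The second theorem removes the hypothesis from \eqref{eq:chain} whenever that is possible, and finds the optimal $\epsilon$.

\begin{Thm}\label{thm:bg}
Assume $N<\infty$. There is $m_0=m_0(X,H)$ such that, for $m\ge m_0$, the pair $(X,mH)$ satisfies $\BG$ if and only if
\[
\epsilon<\frac1{N\chi(\cO_X(mH))-1}.
\]
In particular, $(X,H)$ itself satisfies $\BG$ for some $\epsilon>0$.
\end{Thm}

The assumption is necessary: if $N=\infty$, then $\BG$ fails for every polarisation and every $\epsilon$ by \cite[Example 3.7]{FKLR}. Letting $m$ vary gives the exact leading term of the Bogomolov--Gieseker (BG) inequality as the slope tends to zero. It determines the order of the fundamental group.

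\begin{Cor}\label{cor:asymp}
For every polarised Calabi--Yau threefold, with $E$ running over $H$-stable sheaves,
\[
\liminf_{\mu_H(E)\to0^+}\ \frac{-\ch_2(E).H}{\sqrt{\ch_0(E)\cdot\ch_1(E).H^2}}=\sqrt{\frac{3}{2N}}.
\]
\end{Cor}

We do not obtain an effective value of $m_0$. In particular we do not settle \cite[Conjecture 5.9]{FKLR}, which asks for the hypothesis of \eqref{eq:chain} when $L$ is a very ample generator of the Picard group; see Remark \ref{rem:conj}.

\subsection*{Method of the proof}
Both theorems follow from one bound on global sections, Theorem \ref{thm:main}, which is proved on the threefold itself. Simple connectedness enters through an analytic estimate on a fixed ample surface: a bundle with small curvature is close to a trivial bundle, with constants independent of the rank. This bounds $h^0$ and $\chi$ of tilt-semistable objects near $\cO_X[1]$, with an error that is linear in their numerical distance from $\cO_X[1]$. Wall-crossing turns this into a bound on $\chi$ along long walls, with no error when the ends of the wall are integers.

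We then tilt $\Coh^0(X)$ with respect to the Brill--Noether slope, and split a sheaf on $C$ into a subobject and a quotient by maximising a cubic functional. For $\cO_C(L)$ the two pieces are $\cO_X(L)$ and $I_C(L)[1]$. In general, the distance of each piece from this model is measured by a number $s\ge0$. The Euler characteristic of the piece drops by a fixed multiple of $s$, while all error terms are $O(s/m)$. For large $m$ the drop dominates, which gives exact bounds.

\subsection*{Related works}
Stability conditions exist on all smooth projective varieties by \cite{Li26}, and a weak Bayer--Macr\`i--Toda inequality was deduced in \cite{CF}. Li, Liu, Perry and Zhao \cite{LLPZ} have proved a strong form of $\Gamma$-BMT for all smooth projective varieties of dimension at least three in characteristic zero; large volume versions appear in \cite{OAI,Rek}. So the last statement in \eqref{eq:chain} is known. It holds also when $N=\infty$, where the other two fail, and thus does not decide them. We use none of these results, although our Proposition \ref{prop:chi} is an inequality of the same kind.

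Strengthened BG inequalities for particular Calabi--Yau threefolds were proved in \cite{Li19,Kos,Liu}. An inequality like $\BG$ was expected in \cite[Section 5]{FKLR} for all simply connected ones, with a suitable polarisation. Wall-crossing on a surface was used to bound sections of semistable bundles on curves in \cite{FL,Li19,FKLR}.

Several ideas below are borrowed. The Brill--Noether slope, universal extensions by $\cO_X$, and the minimal counterexample argument of Section \ref{sec:bg} follow \cite{Li19,FKLR}. Induction on the discriminant along shrinking walls comes from \cite[Section 5]{BMS}, and is started from walls of a fixed size in \cite{LLPZ,Rek}. Lemma \ref{lem:wall} is modelled on the restriction criterion for stability conditions in \cite{Li26}. Lemma \ref{lem:analytic} is related to energy gap theorems for Yang--Mills connections with a fixed structure group, such as \cite{Fee}.

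\subsection*{Organization}
Section \ref{sec:pre} fixes notation for tilt-stability. Section \ref{sec:main} proves the bound on global sections. Theorem \ref{thm:bn} is deduced in Section \ref{sec:bn}, and Theorem \ref{thm:bg} and Corollary \ref{cor:asymp} in Section \ref{sec:bg}.

\section{Preliminaries}\label{sec:pre}

In Sections \ref{sec:pre} and \ref{sec:main} we assume $N<\infty$, and $\pi\colon Y\to X$ is the universal cover, polarised by $\pi^*H$. The letter $K$ denotes a positive constant depending only on $(X,H)$, which may change from line to line, and $\alpha\lesssim\beta$ means $\alpha\le K\beta$. We write $E(k)=E(kH)$. The derived dual is $E^\vee$, and the dual of a sheaf is $G^*$.

\subsection{Numerical invariants}
Put $d=H^3$ and $P(x)=\chi(\cO_X(xH))=\frac d6x^3+\frac{c_2(X).H}{12}x$. An object $E\in\mathrm{D^b}(X)$ defines a linear form on real polynomials of degree at most $3$ by
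\[
\pr E1=\rk E,\quad \pr Ex=e(E)\coloneqq\frac{\ch_1(E).H^2}{d},\quad \pr E{x^2}=\delta(E)\coloneqq\frac{2\ch_2(E).H}{d},\quad \pr EP=\chi(E).
\]
The functions $e$ and $\delta$ take values in $\frac1d\Z$. The form is unchanged by $\pi^*$, and Riemann--Roch gives
\[
\pr{\cO_X}{p}=p(0),\qquad\pr{E(k)}{p(x)}=\pr E{p(x+k)},\qquad\pr{E^\vee}{p(x)}=\pr E{p(-x)}.
\]
The slope of a sheaf is $\mu=\mu_H=e/\rk$, and $\mu^\pm$ are its extreme Harder--Narasimhan (HN) slopes. For a torsion-free $\mu$-semistable sheaf, the classical BG inequality reads $\delta\le\rk\cdot\mu^2$.

\subsection{Tilt-stability}
Let $\Coh^b(X)$ be the heart of complexes $E$ in degrees $-1,0$ with $\mu^+(\cH^{-1}E)\le b<\mu^-(\cH^0E)$. For $w>b^2/2$, tilt-stability on it is defined by the slope $\nu_{b,w}=(\delta/2-w\rk)/(e-b\rk)$. If $u<v$ and $(b,w)$ lies on the open chord joining $(u,u^2/2)$ to $(v,v^2/2)$, then
\[
\nu_{b,w}(E)-\frac{u+v}2=\frac{\pr E{(x-u)(x-v)}}{2\pr E{x-b}}.
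\]
Let $\cP(u,v)$ be the class of $\nu_{b,w}$-semistable objects of $\Coh^b(X)$ of slope $(u+v)/2$. We use the following standard facts from \cite{BMT} and \cite[Sections 2--4, Appendix B]{BMS}.

\begin{enumerate}[label=(T\arabic*)]
\item Stability is open in $(b,w)$, semistability is closed, and semistable objects of finite slope have Jordan--H\"older filtrations. The object $\cO_X(k)$ is stable for $b<k$, and $\cO_X(k)[1]$ is stable for $b>k$. A $\mu$-stable sheaf of slope $>b$ is $\nu_{b,w}$-stable for $w\gg0$.
\item The class $\cP(u,v)$ does not depend on the chosen point of the chord. Hence $E\in\cP(u,v)$ has $\mu^+(\cH^{-1}E)\le u$ and $\mu^-(\cH^0E)\ge v$, and there are \emph{weights} $c,c'\ge0$, not both zero, with
\[\pr Ep=c\,p(v)-c'p(u)\qquad\text{for }\deg p\le2.\]
In particular $e^2-\rk\cdot\delta=cc'(v-u)^2\ge0$. If $u'<u<v'<v$, the two chords cross, so $\Hom(\cP(u,v),\cP(u',v'))=0$.
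\item If $E\in\Coh^b(X)$ is $\nu_{b,w}$-semistable of finite slope, there is a triangle $\widetilde E\to E^\vee[1]\to T[-1]$, where $T$ is a zero-dimensional sheaf and $\widetilde E\in\Coh^{-b}(X)$ is $\nu_{-b,w}$-semistable \cite[Proposition 5.1.3]{BMT}.
\item The functor $\pi^*$ preserves tilt-semistability \cite[Proposition 6.1]{BMS}.
\end{enumerate}

\subsection{The Brill--Noether slope}
Let $\cA=\Coh^0(X)$. We call $E\in\cA$ a \emph{torsion object} if $e(E)=0$. Then $\cH^{-1}E$ is zero or $\mu$-semistable of slope $0$, the sheaf $\cH^0E$ has dimension at most $1$, and $\delta(E)\ge0$. Put $y=\delta/e$, with $y=+\infty$ on torsion objects; this is twice the Brill--Noether slope of \cite{Li19,FKLR}. An object $E\in\cA$ is \emph{semistable} if $y(A)\le y(E)$ for all nonzero subobjects $A$. Since $\cA$ is noetherian and $e$ is discrete, HN filtrations exist. We denote their extreme slopes by $y^\pm$.

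\begin{Lem}\label{lem:limit}
A semistable object $E\in\cA$ of finite slope $y$ is filtered by objects of slope $y$ that are $\nu_{0,w}$-semistable for all $0<w\ll1$. Moreover $E\in\cP(0,y)$ if $y>0$, and $E\in\cP(y,0)$ if $y<0$.
\end{Lem}

\begin{proof}
On nonzero subobjects of $E$, the function $e$ takes finitely many values, all positive, and the rank is at least $-\rk\cH^{-1}E$. So $\delta/e$ and $\rk/e$ take discrete sets of values, and the latter is bounded below. Among the subobjects of slope $y$ that minimise $\rk/e$, choose a maximal one $A$. As $\nu_{0,w}=\delta/(2e)-w\rk/e$, it is $\nu_{0,w}$-semistable for small $w$. By maximality $E/A$ has no torsion subobject, so it is zero or semistable of slope $y$. Induction on $e$ gives the filtration. As $w\to0$, the chord through $(0,w)$ of slope $\nu_{0,w}(A)$ tends to the chord with ends $0$ and $y$, so the last claim follows from (T1) and (T2).
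\end{proof}

On $\cA_1=\Coh^1(X)$ we use the slope
\[y_1(E)=1+y(E(-1))=\pr E{x(x-1)}/\pr E{x-1}.\]
By Lemma \ref{lem:limit}, its semistable objects of finite slope $y_1\ne1$ lie in $\cP(1,y_1)$ or $\cP(y_1,1)$. Let $\cS$ be the class of torsion-free sheaves whose $\mu$-slopes lie in $(0,1]$. Then $(\cA\cap\cA_1,\cS)$ is a torsion pair in $\cA$, and its tilt is $\cA_1$.

\begin{Lem}\label{lem:hearts}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $S\in\cS$ has $y^+(S)\le1$.
\item Let $R\subset Z$ in $\cA_1$, with $Z\in\cA\cap\cA_1$. Then $R\in\cA$, and the kernel of $R\to Z$ in $\cA$ lies in $\cS$.
\item If $R\in\cA_1$ and $y_1^-(R)\ge0$, then $y^-(\cH^0_\cA R)\ge1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Subobjects of $S$ in $\cA$ lie in $\cS$, so they have $\delta\le e$ by the BG inequality. This is (a). For (b), take the $\cA$-cohomology of $R\to Z\to Z/R$.

For (c), suppose that $R\to Z$ is nonzero, where $Z\in\cA$ and $y^+(Z)<1$. The map factors through the maximal subobject of $Z$ lying in $\cA\cap\cA_1$, so we may assume $Z\in\cA_1$. Let $I$ be the image in $\cA_1$. By (b), $I$ is an extension in $\cA$ of a nonzero subobject of $Z$ by an object of $\cS$. Hence $\pr I{x(x-1)}=\delta(I)-e(I)<0$, contradicting $y_1^-(R)\ge0$.
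\end{proof}

\subsection{Flat bundles}
We call a bundle $V$ \emph{flat} if $\pi^*V$ is trivial. Flat bundles correspond to representations of $\pi_1(X)$, with $\pi_*\cO_Y$ the regular one. They satisfy $\pr Vp=p(0)\rk V$, and $H^1(V)=H^2(V)=0$ because the same holds for $\cO_Y$. An irreducible flat bundle $V$ is $\mu$-stable of slope $0$ and locally free, so $V[1]$ is a simple object of $\cA$.

\section{Bounding global sections}\label{sec:main}

For a positive integer $m$, we call an object $F\in\cA$ \emph{$m$-admissible} if it is of one of the following types.
\begin{enumerate}[label=(\Roman*)]
\item $F$ is a sheaf on a curve section of $(X,mH)$, with $\chi(F)=0$ and $\chi(F')\le0$ for all subsheaves $F'$.
\item $F$ is semistable with $1\le y(F)\le m$.
\end{enumerate}

\begin{Thm}\label{thm:main}
There is $m_0=m_0(X,H)$ such that the following hold for $m\ge m_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
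\item If $F$ is of type \textup{(I)}, then $h^0(F)\le P(m)\,\delta(F)/(2m^2)$. If $N=1$, then $P(m)$ can be replaced by $P(m)-2$.
\item If $N=1$ and $F\in\cA$ is semistable with $-1\le y(F)\le m$, then
\[h^0(F)-\rk F\le\frac{P(m)-1}{m}\,e(F).\]
\end{enumerate}
\end{Thm}

The proof has three steps. Step I bounds $h^0$ and $\chi$ on short chords near the origin. Step II extends the bound on $\chi$ to long chords. Step III decomposes an admissible object and estimates the two pieces.

\subsection{Step I: from surfaces to short chords}

Norms of bundle maps are Hilbert--Schmidt norms unless stated otherwise.

\begin{Lem}\label{lem:analytic}
Let $D$ be a simply connected compact K\"ahler surface and let $\lambda_0\in\R$. There is a constant $\kappa$ such that every Hermitian holomorphic bundle $V$, of any rank $r$, whose curvature $\Theta$ satisfies $i\Lambda\Theta\le\lambda_0\,\mathrm{id}$ has
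\[
h^0(V\otimes\omega_D)\le r\,h^0(\omega_D)+\kappa\int_D|\Theta|^2.
\]
In a smooth family of K\"ahler surfaces, $\kappa$ can be chosen locally uniformly.
\end{Lem}

\begin{proof}
In this proof the implied constants depend only on $D$ and $\lambda_0$. Put $I=\int_D|\Theta|^2$. We first construct a smooth bundle map $g\colon V\to\C^r$ of operator norm at most $1$ with
\begin{equation}\label{eq:frame}
\int_D|\nabla g|^2+\int_D\operatorname{tr}(1-g^*g)\lesssim I.
\end{equation}
Compose the flows of finitely many vector fields spanning the tangent bundle. This gives diffeomorphisms $\phi_t$ of $D$, with $t$ in a small closed Euclidean ball $\Omega$, such that $t\mapsto\phi_t(p)$ is a submersion for each $p\in D$. Hence
\begin{equation}\label{eq:average}
\int_\Omega|\Theta|^2(\phi_t(p))\,dt\lesssim I\qquad\text{uniformly in }p.
\end{equation}
Cover $D$ by finitely many coordinate balls $U_\alpha$, and choose paths $\sigma_{\alpha,p}$ from $p\in\overline U_\alpha$ to a base point $p_0$, depending smoothly on $p$. For $p\in\overline U_\alpha\cap\overline U_\beta$ the two paths are homotopic. By compactness, the homotopies can be chosen smooth with derivatives bounded independently of $p$.

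For $t\in\Omega$, parallel transport along the paths $\phi_t\circ\sigma_{\alpha,p}$ defines a unitary map $g_\alpha\colon V|_{\phi_t(U_\alpha)}\to V_{\phi_t(p_0)}\cong\C^r$. The variation of parallel transport in a family of paths is an integral of $\Theta$ composed with unitary maps. So at $\phi_t(p)$, the norms $|\nabla g_\alpha|$ and $|g_\alpha-g_\beta|$ are at most a constant times the integral of $|\Theta|\circ\phi_t$ over the parameter domain of the path and of the homotopy, respectively. By Cauchy--Schwarz, \eqref{eq:average} and Fubini, there is $t$ for which
\[
\sum_\alpha\int|\nabla g_\alpha|^2+\sum_{\alpha,\beta}\int|g_\alpha-g_\beta|^2\lesssim I.
\]
Transport a fixed partition of unity by $\phi_t$ to get $\theta_\alpha$, and put $g=\sum\theta_\alpha g_\alpha$. Then \eqref{eq:frame} follows from
\[
\nabla g=\sum_\alpha\theta_\alpha\nabla g_\alpha+\sum_{\alpha,\beta}\theta_\beta\,d\theta_\alpha\otimes(g_\alpha-g_\beta),\qquad
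\operatorname{tr}(1-g^*g)=\tfrac12\sum_{\alpha,\beta}\theta_\alpha\theta_\beta|g_\alpha-g_\beta|^2.
\]

Let $s_1,\dots,s_n$ be an $L^2$-orthonormal basis of $H^0(V\otimes\omega_D)$. For any holomorphic section $s$, Bochner's formula gives $-i\Lambda\partial\bar\partial|s|^2\lesssim|s|^2$, so $\sup|s|^2\lesssim\|s\|^2$ by the mean value inequality. Thus evaluation at a point has bounded operator norm, and $\sum_j|Ts_j|^2\lesssim|T|^2$ pointwise for every bundle map $T$ defined on $V$. Taking $T=(1-g^*g)^{1/2}$ and $T=\bar\partial g$, we get
\[
n-\sum_j\|gs_j\|^2\lesssim I,\qquad\sum_j\|\bar\partial(gs_j)\|^2\lesssim I.
\]
Let $\Pi$ be the orthogonal projection onto $H^0(\omega_D)^{\oplus r}$. The spectral gap of the Laplacian of $\omega_D$ gives $\|gs_j\|^2-\|\Pi gs_j\|^2\lesssim\|\bar\partial(gs_j)\|^2$. Finally $\sum_j\|\Pi gs_j\|^2\le r\,h^0(\omega_D)$, since $\Pi g$ has operator norm at most $1$ and rank at most $r\,h^0(\omega_D)$. This proves the inequality.

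In a smooth family all these constants are locally uniform. For the spectral gap this holds because $h^0(\omega_D)$ is constant.
\end{proof}

Fix $\ell\ge3$ such that $\ell\pi^*H$ is very ample. For a torsion-free sheaf $G$ whose HN factors have ranks $r_i$ and slopes $\mu_i$, put
\[\cE(G)=2\sum r_i\mu_i^2-\delta(G).\]
The BG inequality gives $\cE(G)\ge\sum r_i\mu_i^2$.

\begin{Lem}\label{lem:sheaf}
Assume $N=1$. If $G$ is torsion-free and $H^1(G(-\ell))=0$, then
\[\rk G-h^0(G)\lesssim\cE(G)+|e(G)|.\]
\end{Lem}

\begin{proof}
Smooth members of $|\ell H|$ are simply connected by the Lefschetz theorem. We give them the Fubini--Study metric, and fix an analytic open set of them on which the constant of Lemma \ref{lem:analytic} is uniform. Choose $D$ in this set, general with respect to $G$. Normalise $e,\delta,\mu$ on $D$ so that they are preserved by restriction, and define $\cE$ on $D$ by the same formula.

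Let $G_i$ be an HN factor of $G$, and let the HN factors of $G_i|_D$ have ranks $r_{ij}$ and slopes $\mu_{ij}$. Langer's restriction theorem \cite[Theorem 3.1]{Lan} gives
\[\sum_{j<k}r_{ij}r_{ik}(\mu_{ij}-\mu_{ik})^2\lesssim(\ch_1^2-2\ch_0\ch_2)(G_i).H.\]
By the Hodge index theorem, $\sum_jr_{ij}(\mu_{ij}-\mu_i)^2\lesssim r_i\mu_i^2-\delta(G_i)$. The HN polygon of $G|_D$ lies below that of $\bigoplus G_i|_D$, so $\cE(G|_D)\lesssim\cE(G)$.

Refine the HN filtration of $G|_D$ to one with torsion-free stable factors $V_j$, so that $\sum\cE(V_j)=\cE(G|_D)$. Let $G'\subset G|_D$ consist of the factors of slope $\ge-1$. Then
\[
\rk G'\ge\rk G-\cE(G|_D),\qquad e(G')\le e(G)+\cE(G|_D),\qquad\delta(G')\ge-\cE(G|_D).
\]
For a factor of $G'$, the bundle $V_j^*$ is stable of slope at most $1$. It has a Hermitian--Einstein metric by \cite{Don}, and the Chern--Weil formula gives $\int|\Theta|^2\lesssim\cE(V_j^*)\le\cE(V_j)$. By Serre duality and Lemma \ref{lem:analytic},
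\[
h^2(G')\le\sum_jh^0(V_j^*\otimes\omega_D)\le h^0(\omega_D)\rk G'+K\cE(G).
\]
On the other hand, $\chi(G')=(1+h^0(\omega_D))\rk G'+\frac{\ell d}2(\delta(G')-\ell e(G'))$. The claim follows, because $h^0(G)\ge h^0(G|_D)\ge\chi(G')-h^2(G')$.
\end{proof}

\begin{Prop}\label{prop:short}
Let $Q\in\cP(u,v)$ have weights $c,c'$, where $-2\le u$ and $0<v\le2$. Put $M=cv+c'|u|$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h^0(\pi^*Q)-h^{-1}(\pi^*Q)\le\rk Q+KM$;
\item if $u<0$ or $v\ge1$, then $\chi(Q)\lesssim M$.
\end{enumerate}
\end{Prop}

\begin{proof}
By (T4) we may assume $X=Y$.

(a) Put $u_+=\max\{u,0\}$, $b=(u_++v)/2$ and $n=h^0(Q)$. The cone $Q'$ of the evaluation map $\cO_X^n\to Q$ fits into an exact sequence
\[0\to Q\to Q'\to\cO_X^n[1]\to0\]
in $\Coh^b(X)$, and $h^{-1}(Q')=h^{-1}(Q)$. Let $r_i,\mu_i$ be the ranks and slopes of the HN factors of $\cH^{-1}Q'$, and let $G\subset\cH^{-1}Q'$ consist of those with $\mu_i\ge-1$. Then $G[1]\subset Q'$ in $\Coh^b(X)$. We will apply Lemma \ref{lem:sheaf} to $G$.

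By (T2), $c'(v-u)=\pr Q{x-v}\ge(v-u)\rk\cH^{-1}Q$. The sheaf $\cH^{-1}Q'$ is an extension of a subsheaf of $\cO_X^n$ by $\cH^{-1}Q$. So $\mu_i\le2$, and each of its subsheaves has $e\le u_+c'\le M$. Also $e(\cH^{-1}Q')\ge-e(Q)\ge-M$. Therefore
\begin{equation}\label{eq:slopes}
\sum_{\mu_i>0}r_i\mu_i\le M,\qquad\sum_{\mu_i<0}r_i|\mu_i|\le2M,\qquad\rk G\ge\rk\cH^{-1}Q'-2M\ge n-\rk Q-2M.
\end{equation}

Next put $z=u+v-uv/b$. Then $b<z\le4$ and
\[x(x-z)=(x-u)(x-v)+\tfrac{uv}b(x-b).\]
By semistability, a subobject of $Q$ in $\Coh^b(X)$ pairs with $x(x-z)$ to at most $\frac{u_+v}{b}\pr Q{x-b}\le2M$. A subobject of $\cO_X^n[1]\in\cP(0,z)$ pairs with it to at most $0$. Hence $-\delta(G)+ze(G)=\pr{G[1]}{x(x-z)}\le2M$. With \eqref{eq:slopes}, this gives $\cE(G)+|e(G)|\lesssim M$.

Finally, $H^1(G(-\ell))=\Hom(\cO_X(\ell),G[1])$ injects into $\Hom(\cO_X(\ell),Q')$. The latter vanishes: $H^1(\cO_X(-\ell))=0$, and $\cO_X(\ell)$ has larger tilt slope than $Q$ because $\ell>v$. Lemma \ref{lem:sheaf} and \eqref{eq:slopes} now give
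\[h^{-1}(Q)=h^{-1}(Q')\ge h^0(G)\ge n-\rk Q-KM.\]

(b) By (a), $\chi(Q)\le\rk Q+h^2(Q)+KM$. Suppose $u<0$. The object $\widetilde Q\in\cP(-v,-u)$ of (T3) has rank $-\rk Q$ and the same $M$, and $h^{-1}(\widetilde Q)=0$ by (T2). Serre duality and (a) give $h^2(Q)=h^0(\widetilde Q)\le-\rk Q+KM$, as required.

Suppose $u\ge0$ and $v\ge1$. By additivity we may assume that $Q$ is stable, and that $Q\not\cong\cO_X[1]$. The stable object $\cO_X[1]$ has tilt slope at most that of $Q$. A nonzero map $Q\to\cO_X[1]$ would thus be injective with cokernel a nonzero zero-dimensional sheaf, but $\cO_X[1]$ has no such quotient. So $h^2(Q)=0$, and $\rk Q\le c\le M$.
\end{proof}

\subsection{Step II: from short chords to long chords}

Let $\|v\|$ be the distance from $v\in\R$ to the nearest integer.

\begin{Lem}\label{lem:long}
There is a constant $K_0\ge1$ with the following property. Put $\lambda(t)=\max\{0,\,6K_0+1-t-4K_0/t\}$. If $E\in\cP(u,v)$ has weights $c,c'$ and $t=v-u\ge1$, then
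\begin{equation}\label{eq:long}
\pr E{x(x-u)(x-v)}\le K_0\bigl(c\|v\|+c'\|u\|\bigr)+\lambda(t)\,t^2\eta,\qquad\eta\coloneqq\frac{cc'}{c+c'}.
\end{equation}
\end{Lem}

\begin{proof}
The left side equals $\frac6d(\chi(E)-cP(v)+c'P(u))$. It is unchanged by twisting, and does not decrease when $E$ is replaced by $\widetilde E\in\cP(-v,-u)$, which has weights $c',c$.

First let $t=1$. By these symmetries we may assume $c\le c'$ and $|u|\le\frac12$. Proposition \ref{prop:short}(b) bounds the left side by $K_0(c+c'|u|)$ for some $K_0\ge1$. Since $c\le2\eta$ and $\lambda(1)=2K_0$, this proves \eqref{eq:long}.

In general put $\Delta=e^2-\rk\cdot\delta$, which lies in $d^{-2}\Z_{\ge0}$. Keeping the class of $E$ fixed, regard $u,v,c,c'$ as functions of $t$ through the formula in (T2). Then $c-c'=\rk E$ and $cc't^2=\Delta$, and
\[
\dot v=\frac{c'}{c+c'},\qquad\dot u=-\frac c{c+c'},\qquad\dot c=\dot c'=-\frac{2\eta}t.
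\]
The left side of \eqref{eq:long} is $\pr E{x^3}-cv^3+c'u^3$, with derivative $-t^2\eta$. For $t\ge1$, the derivative of $c\|v\|+c'\|u\|$ is at least $-4\eta$ almost everywhere. The function $t^2\eta=\Delta/(c+c')$ is nondecreasing, and $\dot\lambda\ge4K_0/t^2-1$ almost everywhere. So the right side has derivative at least $-t^2\eta$. Thus \eqref{eq:long} for one value of $t\ge1$ implies it for all larger values.

We now induct on $(\Delta,|\rk E|)$ in lexicographic order. Decrease $t$ until either $t=1$ or $E$ is strictly semistable on the corresponding chord. In the first case we are done. In the second, the weights of the Jordan--H\"older factors add up to $(c,c')$. So the factors have smaller $\Delta$ if $\Delta>0$, and they have $\Delta=0$ and smaller $|\rk|$ if $\Delta=0$. They satisfy \eqref{eq:long} by induction. Then so does $E$, because $\eta$ is concave and homogeneous in $(c,c')$.
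\end{proof}

\begin{Prop}\label{prop:chi}
There is $\gamma\ge1$ such that every semistable $E\in\cA$ of finite slope $y$ satisfies $\pr E{x^2(x-y)}\le\gamma\,e(E)$, and $\pr E{x^2(x-y)}\le\gamma\|y\|\,e(E)$ if $|y|\ge\gamma$.
\end{Prop}

\begin{proof}
If $|y|\ge1$, apply Lemma \ref{lem:long} to the chord with ends $0$ and $y$. The weight at $y$ is $e(E)/|y|$, and it bounds $\eta$. So $\pr E{x^2(x-y)}\le(K_0\|y\|+|y|\lambda(|y|))\,e(E)$, and $\lambda$ has bounded support.

If $|y|<1$, Lemma \ref{lem:limit} filters $E$ by objects of classes $\cP(u,v)$ with $-2\le u<0<v\le2$. These have $M=e$, so $\chi(E)\lesssim e(E)$ by Proposition \ref{prop:short}(b). The claim follows.
\end{proof}

From now on $m$ is an integer that is large in terms of $(X,H)$; the constants $K$ do not depend on it. For $\beta\in\R$ put
\[s_\beta(E)=\pr E{x(x-\beta)(m-x)}.\]
Proposition \ref{prop:chi}, applied to $E$ and to $Q(-1)$, gives
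\begin{align}
s_\beta(E)&\ge e(E)\bigl((y-\beta)(m-y)-\gamma\min\{1,m-|y|\}\bigr),\label{eq:s0}\\
s_1(Q)&\ge\pr Q{x-1}\bigl(y(m-y)-\gamma\min\{1,m-y\}\bigr).\label{eq:s1}
\end{align}
Here $E\in\cA$ is semistable of slope $y\in[-m,m]$, and $Q\in\cA_1$ is $y_1$-semistable with $y_1(Q)=y\in[0,m]$.

\subsection{Step III: from Euler characteristics to sections}

Let $\cT=\{y^->0\}$ and $\cF=\{y^+\le0\}$ in $\cA$, and let $\cB=\langle\cF[1],\cT\rangle$ be the tilted heart. Note that $\delta\ge0$ on $\cB$. A subobject in $\cB$ of an object $F\in\cT$ is an object $A\in\cT$ with a map $A\to F$ whose kernel in $\cA$ lies in $\cF$. If $\delta(F)=0$, then $A$ is torsion and this kernel vanishes. So skyscraper sheaves, and the objects $V[1]$ with $V$ flat and irreducible, are simple in $\cB$.

For $E\in\cB$, Serre duality and $\pi_*\cO_Y[1]\in\cB$ show that $H^i(\pi^*E)=0$ unless $-1\le i\le2$. Fix an integer $a>\gamma+4$, and put
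\[
\DD E=E^\vee[2],\qquad\Phi(E)=\pr E{x^3-ax},\qquad\rho(E)=h^1(\pi^*E)-h^2(\pi^*E)-\rk E.
\]
The function $\Phi$ takes discrete values, changes sign under $\DD$, and equals $6\chi/d$ on torsion objects. By Proposition \ref{prop:chi},
\begin{equation}\label{eq:Phi}
\Phi(E)<(y^2-4)\,e(E)\qquad\text{for $E\in\cA$ semistable of finite slope $y$.}
\end{equation}
We call $E\in\cB$ \emph{positive} if $\Phi\ge0$ on all its quotients in $\cB$. By \eqref{eq:Phi}, a positive object has $y^-(\cH^0_\cA E)>2$.

\begin{Lem}\label{lem:split}
Every $m$-admissible $F$ fits into an exact sequence $0\to A\to F\to B\to0$ in $\cB$ such that $A$ and $\DD B$ are positive objects of $\cB$. If $F$ is of type \textup{(I)}, then so is $\DD F$, and $\DD B\subset\DD F$ in $\cB$.
\end{Lem}

\begin{proof}
Let $A\subset F$ in $\cB$. The torsion part of $A$ injects into $F$ in $\cA$. It is a subsheaf in type (I) and zero in type (II), so it has $\Phi\le0$. The other HN factors $A_i$ have slopes $y_i>0$ with $\sum e(A_i)y_i\le\delta(F)$, so $y_i\le d\,\delta(F)$. By \eqref{eq:Phi}, $\Phi(A)\le d\,\delta(F)^2$. We can therefore choose $A$ with $\Phi(A)$ maximal. Then $A$ is positive, and $\Phi\le0$ on all subobjects of $B=F/A$.

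We claim that for every $Z\in\cB$, the object $\DD Z$ has $\cB$-cohomology only in degrees $0$ and $1$, and that $\cH^1_\cB(\DD Z)$ is a zero-dimensional sheaf if $y^+(\cH^{-1}_\cA Z)<0$. Both conclusions are preserved by extensions, since zero-dimensional sheaves form a Serre subcategory of $\cB$. So by Lemma \ref{lem:limit} it suffices to check the following cases.
\begin{itemize}
\item $Z$ is a sheaf of dimension at most $1$, or $Z=G[1]$ with $G$ torsion-free and $\mu$-semistable of slope $0$. Then $\tau_{\le0}\DD Z$ is a torsion object, and the only other cohomology sheaf is zero-dimensional, in degree $1$.
\item $Z\in\cA$ is $\nu_{0,w}$-semistable for small $w$, with $0<y(Z)<\infty$. By (T3), $\DD Z$ is an extension of $T$ by $\widetilde Z[1]\in\cF[1]$.
\item $Z=G[1]$, where $G\in\cA$ is $\nu_{0,w}$-semistable for small $w$, with $y(G)\le0$. Then $\DD Z$ is an extension of $T[-1]$ by $\widetilde G$, which lies in $\cT$ if $y(G)<0$ and in $\cF\subset\cB[-1]$ if $y(G)=0$.
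\end{itemize}

By \eqref{eq:Phi}, $\Phi(G[1])>0$ for $G\in\cA$ semistable of slope $0$. Hence $y^+(\cH^{-1}_\cA B)<0$. For a point $p$ we have $\Phi(\cO_p)>0$, so $\Hom(\DD B,\cO_p[-1])=\Hom(\cO_p,B)=0$. The claim now gives $\DD B\in\cB$.

Suppose that $\DD B$ has a quotient $W$ with $\Phi(W)<0$. After dividing by the shift of the slope $0$ part of $\cH^{-1}_\cA W$, we may assume $y^+(\cH^{-1}_\cA W)<0$. By the claim, $\cH^0_\cB(\DD W)$ is a subobject of $B$ with $\Phi\ge-\Phi(W)>0$. This is impossible, so $\DD B$ is positive.

In type (I), $F$ is pure and $\DD F=\cE xt^2(F,\cO_X)$. This duality exchanges saturated subsheaves with pure quotients and changes the sign of $\chi$, so $\DD F$ is of type (I). Finally $\DD B\to\DD F$ is injective because $\cH^{-1}_\cB(\DD A)=0$.
\end{proof}

The invariant $\rho$ can be expressed as a rank. Let $E\in\cB$, and let $V_i$ run over the irreducible flat bundles. Form the universal quotient and then the universal extension
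\begin{equation}\label{eq:normal}
0\to E_0\to E\to V[1]\to0,\qquad0\to V'[1]\to E'\to E_0\to0
\end{equation}
in $\cB$, where $V=\bigoplus\Hom(E,V_i[1])^*\otimes V_i$ and $V'=\bigoplus\Hom(E_0,V_i[2])^*\otimes V_i$. Flat bundles have no $H^1$ or $H^2$, so neither $E_0$ nor $E'$ has a nonzero map to any $V_i[1]$. By Serre duality, $\rk V=h^2(\pi^*E)$ and $\rk V'=h^1(\pi^*E_0)=h^1(\pi^*E)$. Hence
\begin{equation}\label{eq:rho}
\rho(E)=-\rk E',\qquad h^1(\pi^*E)=\rho(E)+\rk E_0.
\end{equation}
The objects $E$, $E_0$ and $E'$ have the same pairing with any polynomial divisible by $x$. Since $\Phi$ vanishes on all subquotients of $V[1]$ and $V'[1]$, positivity of $E$ passes to $E_0$ and $E'$. If $E\in\cT$, then $E_0,E'\in\cT$ and the sequences \eqref{eq:normal} are also exact in $\cA$.

The next lemma says that little of $E'$ can be numerically close to $\cO_X[1]$.

\begin{Lem}\label{lem:small}
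Let $E\in\cB$ be positive and put $U=\cH^0_{\cA_1}(E')$. Let $Q_i$ be the HN factors of $U$ of finite $y_1$-slope, and put $y_i'=y_1(Q_i)$ and $e_i=\pr{Q_i}{x-1}$. Then $y_i'\ge0$ and
\begin{equation}\label{eq:small}
\sum_{y_i'\le1/2}e_i\lesssim\sum_{y_i'\le1/2}e_iy_i'.
\end{equation}
Moreover $\rho(E)\lesssim\delta(E)+\max\{0,-e(E)\}$, and $U=E'$ if $E\in\cT$.
\end{Lem}

\begin{proof}
The object $\cH^0_\cA E'$ has $y^->2$, so it lies in $\cA_1$ by Lemma \ref{lem:limit}. It follows that $\cH^0_\cA U=\cH^0_\cA E'$, and that there is a triangle $U'[1]\to E'\to U$, where $U'\in\cA\cap\cA_1$ is a subobject of $\cH^{-1}_\cA E'$ in $\cA$. In particular $U=E'$ if $E\in\cT$. As $\pr{U'}{x-1}\ge0$ and $\delta(U')\le0\le e(U')$, we have
\begin{equation}\label{eq:U}
\pr{E'}{x-1}\le\pr U{x-1},\qquad\pr U{x(x-1)}\le\delta(E)-e(E).
\end{equation}
For any quotient $Q$ of $U$ in $\cA_1$, we have $y^-(\cH^0_\cA Q)>2$ and $\cH^{-1}_\cA Q\in\cS$. By Lemma \ref{lem:hearts}(a),
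\begin{equation}\label{eq:quot}
\pr Q{x(x-1)}\ge0,\qquad\pr Q{x(x-2)}\ge0.
\end{equation}
The first inequality, applied to the last HN factor, gives $y_i'\ge0$.

Now let $Q=U/R$ be the quotient formed by the factors with $y_i'\le\frac12$. Until \eqref{eq:small} is proved, sums run over these factors. Let $c_i,c_i'$ be the weights of $Q_i\in\cP(y_i',1)$, so that $e_i=c_i'(1-y_i')$, and put $M=\sum(c_i+c_i'y_i')$. Then $|e(Q)|\le M$. The second inequality in \eqref{eq:quot} gives $\sum c_i\le2\sum c_i'y_i'$, so
\begin{equation}\label{eq:M}
M\le6\sum e_iy_i'.
\end{equation}

We claim that $\Phi(Q)\ge0$. Let $S$ be the part of $\cH^{-1}_\cA Q$ in $\cT$, and let $\overline Q\in\cB$ be the cone of $S[1]\to Q$. The cone of $E'\to\overline Q$ is an iterated extension of $U'[2]$, $R[1]$ and $S[2]$. These have $\cB$-cohomology only in negative degrees; for $R[1]$ this is Lemma \ref{lem:hearts}(c). So $\overline Q$ is a quotient of $E'$ in $\cB$, and $\Phi(\overline Q)\ge0$. The slopes of $S$ lie in $(0,1]$, so $\Phi(S)\le0$ by \eqref{eq:Phi}. Thus $\Phi(Q)=\Phi(\overline Q)-\Phi(S)\ge0$.

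The claim gives $\chi(Q)\ge-KM$. Since $Q$ is a quotient of $U$, it has no nonzero map to any $V_i[1]$, so $H^2(\pi^*Q)=0$. The function $h^0-h^{-1}$ is subadditive on $\Coh^1(Y)$. Applying Proposition \ref{prop:short}(a) to each $Q_i$, we find
\[
-KM\le N\chi(Q)\le h^0(\pi^*Q)-h^{-1}(\pi^*Q)\le\rk Q+KM.
\]
So $\sum e_i=e(Q)-\rk Q\lesssim M$, and \eqref{eq:small} follows from \eqref{eq:M}.

Finally, sum over all factors of finite slope. By \eqref{eq:rho}, \eqref{eq:U} and \eqref{eq:small},
\[
\rho(E)+e(E)=\pr{E'}{x-1}\le\sum e_i\lesssim\sum e_iy_i'\le\delta(E)-e(E).\qedhere
\]
\end{proof}

The equations of the curve are used only in the following lemma.

\begin{Lem}\label{lem:wall}
Let $F$ be $m$-admissible, and let $A\to F$ be a map in $\cA$ with $y^-(A)\ge1$ whose kernel has $y^+\le m$. Let $A_j$ be the HN factors of $A$ of slope $z_j\le m$. Then for $\beta\in\{-1,0\}$,
\[s_\beta(A)\ge\tfrac12\sum_je(A_j)\,z_j(m-z_j)\ge0.\]
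\end{Lem}

\begin{proof}
For $1\le z\le m$ we have $z(m-z)\ge(m-1)\min\{1,m-z\}$. So \eqref{eq:s0} gives $s_\beta(A_j)\ge\frac12e(A_j)z_j(m-z_j)$. It remains to prove $s_\beta(A)\ge0$ when $y^-(A)>m$. In type (II) this condition forces $A=0$, so let $F$ be of type (I). Since
\[s_\beta(A)=s_{-m}(A)+(m+\beta)\bigl(\delta(A)-m\,e(A)\bigr)\ge s_{-m}(A),\]
it suffices to show $s_{-m}(A)\ge0$. Let $G$ be the kernel. Its HN factors of slope $\ge-m$ have $s_{-m}\ge0$ by \eqref{eq:s0}. Dividing $A$ by the subobject they form, we may assume $y^+(G)<-m$.

We claim that $\Hom(A(-m),G)=0$. The factors of $G$ lie in classes $\cP(z',0)$ with $z'<-m$. The twist of a factor of $A$ of finite slope $z>m$ lies in $\cP(-m,z-m)$, so it has no map to $G$ by (T2). The twist of the torsion part of $A$ is an extension of a sheaf of dimension at most $1$ by $Z[1]$, where $Z$ is $\mu$-semistable of slope $-m$. Neither maps to $G$, since $G$ has no torsion subobject and $\mu^+(\cH^{-1}G)<-m$.

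Let $f\in H^0(\cO_X(m))$ be either of the two equations of the curve. The image of $A$ in $F$ is a subsheaf, so it is killed by $f$. Hence $f\colon A(-m)\to A$ factors through $G$, and is zero by the claim. So $A$ is supported on the curve, and $e(A)=0$. This forces $G=0$. Thus $A$ is a subsheaf of $F$, and $s_{-m}(A)=-6\chi(A)/d\ge0$.
\end{proof}

\begin{Prop}\label{prop:piece}
Let $F$ be $m$-admissible, and let $A\subset F$ be a positive subobject in $\cB$. Then $s\coloneqq s_0(A)\ge0$, and
\[
\chi(A)\le\frac{P(m)}{m^2}\delta(A)-\frac d6s+\frac Kms,\qquad
\rho(A)\le-\frac{\delta(A)}{m^2}+\frac Kms,\qquad
h^1(A)\le\frac Kms.
\]
\end{Prop}

\begin{proof}
Lemma \ref{lem:wall} gives $s\ge0$ and $s_1(A)=2s-s_{-1}(A)\le2s$. Form $A_0$ and $A'$ as in \eqref{eq:normal}, and use the notation of Lemma \ref{lem:small} with $U=A'$. Let $R\subset A'$ be the part of the HN filtration in $\cA_1$ with $y_1>m$, including infinite slope. We first show that $s_1(R)\ge0$.

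By Lemma \ref{lem:hearts}, $R\in\cA$ and $y^-(R)\ge1$. The kernel $G$ of the composition $R\to A'\to A\to F$ in $\cA$ has a filtration whose factors are an object of $\cS$, a subobject of $V'[1]$, and an object of $\cF$. So all subobjects of $G$ have $\delta\le e$, and the torsion part $G_0$ of $G$ embeds in $V'[1]$. Thus $G_0$ is a shifted flat bundle, and $y^+(G/G_0)\le1$. Lemma \ref{lem:wall} applied to $R/G_0$ gives $s_0(R)\ge0$. Now
\[s_1(R)=s_0(R)+\pr R{(x-1)(x-m)}+\pr R{x-m}.\]
The second term is nonnegative by the definition of $R$. So is the third, because all HN factors of $R$ lie in $\Coh^m(X)$. Hence $s_1(R)\ge0$.

In the following sums, $i$ runs over the factors with $y_i'\le m$. Put $\Xi=\sum e_iy_i'(m-y_i')$. By \eqref{eq:small}, the factors with $y_i'\le\frac12$ have total $e_i$ at most $K\Xi/m$. For $\frac12\le z\le m$ we have $z(m-z)\ge\frac m4\min\{1,m-z\}$. Therefore
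\begin{equation}\label{eq:Xi}
\sum e_i\min\{1,m-y_i'\}\lesssim\Xi/m,\qquad\sum e_i(m-y_i')\lesssim\Xi.
\end{equation}
By \eqref{eq:s1}, $s_1(A)=s_1(A')\ge s_1(R)+\Xi-K\Xi/m\ge\Xi/2$. It follows that
\[
\Xi\le4s,\qquad|\pr A{x(m-x)}|=|s-s_1(A)|\le s.
\]
The first bound now follows by pairing $A$ with the identity
\[
P(x)=\frac{P(m)}{m^2}x^2-\frac d6x^2(m-x)+\frac{c_2(X).H}{12m}\,x(m-x).
\]
By \eqref{eq:Xi} we also have $\pr{A'}{(x-1)(m-x)}\le\sum e_i(m-y_i')\lesssim s$. Pairing $A'$ with
\[x^2-m^2=m(x-1)(m-x)-(m+1)x(m-x)\]
gives $\delta(A)+m^2\rho(A)\lesssim ms$, which is the second bound.

For the third, a semistable object of $\cA$ of finite slope $z>0$ has $\rk\le e/z$ by (T2), and a torsion object has $\rk\le0$. Let $A_j$ be the HN factors of $A_0$ of slope $z_j\le m$. They have $z_j>2$, and Lemma \ref{lem:wall} applied to $A_0$ gives
\[
\rk A_0-\frac{\delta(A)}{m^2}\le\sum_je(A_j)\frac{m^2-z_j^2}{m^2z_j}\le\frac2m\sum_je(A_j)\,z_j(m-z_j)\le\frac{4s}m.
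\]
By \eqref{eq:rho}, $h^1(A)\le h^1(\pi^*A)=\rho(A)+\rk A_0\lesssim s/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be $m$-admissible, and take $A,B$ from Lemma \ref{lem:split}. The function $h^0-h^{-1}$ is subadditive on $\cB$, we have $h^{-1}(F)=0$, and $h^i(B)=h^{1-i}(\DD B)$. Hence
\begin{equation}\label{eq:final}
h^0(F)\le\chi(A)+(h^1-h^2)(A)+(h^1-h^2)(\DD B).
\end{equation}
When $N=1$, this reads
\begin{equation}\label{eq:final1}
h^0(F)-\rk F\le\chi(A)+\rho(A)+\rho(\DD B).
\end{equation}

(a) Here $\rk F=0$, $\chi(A)=\chi(\DD B)$ and $\delta(A)+\delta(\DD B)=\delta(F)$. Proposition \ref{prop:piece} applies to both $E=A\subset F$ and $E=\DD B\subset\DD F$. For large $m$ the term $-\frac d6s$ absorbs the errors, so
\[
\tfrac12\chi(E)+h^1(E)\le\frac{P(m)}{2m^2}\delta(E),\qquad\tfrac12\chi(E)+\rho(E)\le\frac{P(m)-2}{2m^2}\delta(E).
\]
Add these over the two choices of $E$, and use \eqref{eq:final} and \eqref{eq:final1}.

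(b) Suppose $|y(F)|\le1$. As in the proof of Proposition \ref{prop:chi}, Lemma \ref{lem:limit} and Proposition \ref{prop:short}(a) give $h^0(F)-\rk F\lesssim e(F)$, which suffices for large $m$.

Otherwise $F$ is of type (II). Proposition \ref{prop:piece} gives $\chi(A)+\rho(A)\le(P(m)-1)\delta(A)/m^2$. Since $y^-(\cH^0_\cA B)\ge1$, we have
\[-e(\DD B)=e(B)\le e(\cH^0_\cA B)\le\delta(\cH^0_\cA B)\le\delta(B).\]
So Lemma \ref{lem:small} gives $\rho(\DD B)\le K\delta(B)\le(P(m)-1)\delta(B)/m^2$ for large $m$. We conclude by \eqref{eq:final1} and $\delta(F)\le m\,e(F)$.
\end{proof}

\section{The Brill--Noether number}\label{sec:bn}

We now allow $N=\infty$. The lower bounds come from representations of the fundamental group.

\begin{Prop}\label{prop:lower}
Let $L$ be ample and let $C$ be an integral curve section of $(X,L)$. Then $\bn_C\ge\chi(\cO_X(L))-2$. If $N>1$ then $\bn_C\ge\chi(\cO_X(L))$, and this inequality is strict if $N=\infty$.
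\end{Prop}

\begin{proof}
Let $V$ be a bundle that becomes trivial on a finite \'etale cover. Then $V(L)|_C$ is semistable of slope $L^3=g-1$. By Kodaira vanishing on the cover, $V(L)$ has cohomology only in degree $0$, and $V(-L)$ only in degree $3$. The Koszul resolution
\[0\to V(-L)\to V^{\oplus2}\to V(L)\to V(L)|_C\to0\]
therefore gives
\[
\bn_C\ge\frac{h^0(V(L)|_C)}{\rk V}=\chi(\cO_X(L))+2\,\frac{h^1(V)-h^0(V)}{\rk V}.
\]
For the first claim take $V=\cO_X$. If $1<N<\infty$, take $V$ irreducible and nontrivial. If $N=\infty$, the Beauville--Bogomolov theorem \cite{Bea} provides a finite \'etale Galois cover $q\colon X'\to X$ with $H^1(\cO_{X'})\ne0$. Some irreducible summand $V$ of $q_*\cO_{X'}$ has $h^1(V)>0$. It is nontrivial because $H^1(\cO_X)=0$, so $h^0(V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bn}]
It remains to prove the upper bounds when $N<\infty$. The curve $C$ is Gorenstein, so by Serre duality only stable sheaves of slope at most $g-1$ are needed to compute $\bn_C$ \cite[Remark 4.2]{FKLR}. Such a sheaf $F$ is torsion-free on $C$, and all its subsheaves have $\chi\le0$.

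If $\chi(F)<0$, we enlarge $F$ while keeping these two properties. Let $F_0$ be the largest subsheaf with $\chi=0$. It is saturated, and nonzero subsheaves of $F/F_0$ have $\chi\le-1$. At a smooth point $p$, choose $F\subset F_1\subset F(p)$ so that $F_1/F$ is a line in the fibre of $F(p)$ that is not contained in the fibre of $F_0(p)$. Then $F_1/F_0$ is torsion-free and contains $F/F_0$ with colength one. So all subsheaves of $F_1$ have $\chi\le0$.

Repeating this, we embed $F$ in a sheaf of type (I) of the same rank $r$ on $C$. That sheaf has $\delta=2rm^2$. Theorem \ref{thm:main}(a) gives $h^0(F)\le rP(m)$, and $h^0(F)\le r(P(m)-2)$ if $N=1$. For the last assertion, smooth $S$ and $C$ exist for large $m$ by Bertini's theorem.
\end{proof}

\begin{Rem}\label{rem:conj}
Conjecture 5.9 of \cite{FKLR} predicts $\bn_C<\chi(\cO_X(H))$ for some smooth curve section when $H$ is very ample and $\operatorname{Pic}(X)=\Z H$. The condition on $\operatorname{Pic}(X)$ makes $\pi_1(X)$ perfect. By Proposition \ref{prop:lower}, the conjecture includes the assertion that this group is trivial. If it is trivial, Theorem \ref{thm:bn} proves the predicted inequality for all large multiples of $H$. We do not know it for $H$ itself.
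\end{Rem}

\section{The optimal Bogomolov--Gieseker inequality}\label{sec:bg}

\begin{proof}[Proof of Theorem \ref{thm:bg}]
By \cite[Remark 3.6]{FKLR}, $\BG$ holds for $(X,mH)$ if and only if it holds for $(Y,m\pi^*H)$. Since $\chi(\cO_Y(m\pi^*H))=N\chi(\cO_X(mH))$, we may assume $N=1$. In our notation, $\BG$ for $(X,mH)$ says that every $\mu$-stable sheaf with $0<\mu\le m\epsilon$ has $\delta<-me$. This also gives $\delta<-e$, so the last assertion of the theorem follows from the first.

Suppose that $\BG$ fails for some $\epsilon<1/(P(m)-1)$. By (T1), there is $E\in\cA$ that is $\nu_{0,w}$-semistable for some $w>0$ and satisfies
\begin{equation}\label{eq:counter}
e(E)>0,\qquad\delta(E)\ge-m\,e(E),\qquad\rk E>\frac{P(m)-1}m\,e(E).
\end{equation}
Choose such an object with $e(E)$ minimal. If $E$ were strictly $\nu_{0,w}$-semistable for some $w>0$, a Jordan--H\"older factor with largest $\rk/e$ would also satisfy \eqref{eq:counter}, because $\delta/e=2\nu_{0,w}+2w\rk/e$. That would contradict minimality. So $E$ is $\nu_{0,w}$-stable for all $w>0$.

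By (T3), $\widetilde E\in\cA$ is semistable, with $\rk\widetilde E=-\rk E$, $e(\widetilde E)=e(E)$ and $y(\widetilde E)=-y(E)\le m$. Also $y(E)\le e(E)/\rk E\le1$ by (T2) and \eqref{eq:counter}. Theorem \ref{thm:main}(b) gives
\[\rk E\le h^0(\widetilde E)-\rk\widetilde E\le\frac{P(m)-1}m\,e(E),\]
contradicting \eqref{eq:counter}.

It remains to show that $\BG$ fails for $\epsilon=1/(P(m)-1)$. For large $m$ the line bundle $\cO_X(m)$ is globally generated. Let $Z$ be the kernel of the evaluation map $\cO_X^{P(m)}\to\cO_X(m)$, and let $G\subset Z$ be a saturated $\mu$-stable subsheaf of maximal slope. Then $G$ is reflexive, and
\[-\frac m{P(m)-1}=\mu(Z)\le\mu(G)<0.\]
The last inequality holds because $H^0(Z)=0$, while a saturated subsheaf of slope $0$ in a trivial bundle is trivial. Now $G[1]\subset Z[1]$ in $\cA$, and $Z[1]$ is an extension of $\cO_X^{P(m)}[1]$ by $\cO_X(m)$. All subobjects of these two objects have $\delta\le me$, so the same holds for $G[1]$. Thus the $\mu$-stable sheaf $G^*$ has $0<\mu\le m/(P(m)-1)$ and $\delta\ge-me$.
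\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asymp}]
For a stable sheaf of slope $\mu>0$, the quotient in the statement equals $-\frac12y\sqrt{d\mu}$, where $y=\delta/e$.

Let $N<\infty$ and put $\mu_m=m/(NP(m)-1)$, so that $\mu_m\sim6/(Ndm^2)$. For large $m$, Theorem \ref{thm:bg} shows that every stable sheaf with $\mu_{m+1}\le\mu<\mu_m$ has $-y>m$, and that some stable sheaf with $\mu=\mu_m$ has $-y\le m$. Both $\frac m2\sqrt{d\mu_{m+1}}$ and $\frac m2\sqrt{d\mu_m}$ tend to $\sqrt{3/(2N)}$.

If $N=\infty$, then by \cite[Example 3.7]{FKLR} there are stable sheaves of arbitrarily small positive slope with $-y\le1$. The classical BG inequality gives $-y\ge-\mu$ for all stable sheaves of positive slope. So the lower limit is $0$.
\end{proof}

\end{document}
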